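\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calw}{\mathcal{W}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf\Large Product-form Limits for Priority Queueing Networks with Finite Variances and Arbitrary Load Separation}
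\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Huo proved that the scaled stationary queue lengths of a $J$-station network with static buffer priorities converge to independent exponential random variables in multi-scale heavy traffic. They assume that $1-\rho_j=b_jr^j$, that the primitives have more than $J+1$ moments, that the high-priority queues have more than $J$ bounded moments, and that the reflection matrix is a $\calp$-matrix. We prove this limit for finite variances, for any separation of the loads, and under a high-priority condition weaker than uniform integrability. Moments converge under the optimal moment condition on the primitives. For nondegenerate networks, the $\calp$-matrix property is necessary if the limit is to hold for every ordering of the loads. Explicit stable networks show that neither the matrix hypothesis nor the high-priority hypothesis can be removed. The proof also settles the corresponding problem for reflecting Brownian motion with a general $\calp$-matrix.
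\end{abstract}

\begin{quotation}
\noindent{\bf Keywords}: multiclass queueing networks, multi-scale heavy traffic, product form, state space collapse, $\calp$-matrix

\medskip
\noindent{\bf Mathematics Subject Classification}: 60K25, 60F17, 90B15
\end{quotation}

\section{Introduction}\label{sec:intro}

This paper concerns multiclass queueing networks (MCNs) whose stations are all heavily loaded, but to very different degrees. Dai and Huo \cite{DH} showed that, under a static buffer priority (SBP) policy, the scaled stationary queue lengths are then asymptotically independent and exponential. The limit depends on only two moments of the inter-arrival and service times. Their theorem, however, needs a number of moments that grows with the number of stations. We show that two moments suffice, and we examine which of the other hypotheses are needed.

The re-entrant line studied in \cite{DH,DH2} illustrates the improvement. Jobs arrive at rate one and pass through classes $1,\dots,5$ in turn. Station 1 serves classes $5,3,1$ and station 2 serves classes $2,4$, in decreasing order of priority. Consider a family of such lines, indexed by $r\to0$, whose mean service times converge to positive numbers with
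\[
m_1+m_3+m_5=m_2+m_4=1,\qquad m_2+m_5<1 .
\]
Let $\delta_j=1-\rho_j^{(r)}>0$, where $\rho_j^{(r)}$ is the traffic intensity of station $j$.

\begin{proposition}\label{prop:intro}
Suppose that all inter-arrival and service times have finite variance, that the inter-arrival times are unbounded and spread out, and that $\delta_2/\delta_1\to0$. Then the line is stable for small $r$, and its stationary queue lengths satisfy
\[
\big(\delta_1Z_1^{(r)},\,\delta_2Z_4^{(r)}\big)\Rightarrow(Z_1^*,Z_4^*),
\]
where $Z_1^*$ and $Z_4^*$ are independent exponential random variables. The means converge as well, and the other three queues have bounded means.
\end{proposition}

The earlier result for this line requires more than three moments and $\delta_2$ of exact order $\delta_1^2$. For general networks we prove the following.

\begin{enumerate}
\item The product-form limit holds with finite variances and any separation $\delta_{j+1}/\delta_j\to0$, provided that the reflection matrix is a $\calp$-matrix and the high-priority queues have tails $o(1/x)$ uniformly in $r$ (Theorem~\ref{thm:main}). Moments of order $p$ converge when the primitives have $p+1$ moments and the $p$th powers of the high-priority queues are uniformly integrable (Theorem~\ref{thm:moment}).
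\item In a nondegenerate network, tightness of the scaled queues forces the leading principal minors of the reflection matrix to be positive (Theorem~\ref{thm:nec}). The $\calp$-matrix property is thus the exact condition for the limit to hold under all orderings of the loads (Corollary~\ref{cor:iff}).
\item A condition on the critical fluid model yields the high-priority hypothesis and, together with the $\calp$-matrix property, stability (Theorem~\ref{thm:fluid}).
\item Stability alone does not imply the limit. The high-priority hypothesis cannot be weakened to tightness, and the $\calp$-matrix hypothesis cannot be weakened to positivity of the leading minors (Theorem~\ref{thm:counter}). In particular, the high-priority moment bound assumed in \cite{DH} can fail in a stable network, a question left open there.
\end{enumerate}

The proof in \cite{DH} uses the basic adjoint relationship (BAR). Its high moments serve to control the queues conditionally on the rare event that a slow station is idle. We work with stationary sample paths instead, and this conditioning never arises. The main step is a bound on each queue in terms of the past fluctuations of the primitives (Proposition~\ref{prop:path}). It rests on a simple observation: for a $\calp$-matrix, the fastest coordinate drains at a positive rate whichever of the slower coordinates are at zero.

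Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the main results. Section~\ref{sec:examples} gives applications and counterexamples, and Section~\ref{sec:proof} proves the main result. The remaining proofs are in the appendices.

\subsection{Literature Review}

In conventional heavy traffic all stations approach full utilization at the same rate. Convergence of the stationary distributions was proved for generalized Jackson networks (GJNs) in \cite{GZ,BL}, and for multiclass networks in \cite{Gur,YY,BDM} under further conditions. The limit is the stationary law of a semimartingale reflecting Brownian motion (SRBM), which is rarely of product form.

Dai, Glynn and Xu \cite{DGX} introduced the multi-scale regime and found the product-form limit for GJNs, using the moment bounds of \cite{GCD}. They also assume more than $J+1$ moments and the scales $r^j$, and they list weaker moment conditions and general load separation as open problems. Theorem~\ref{thm:main} answers both. Guang, Chen, Dai and Glynn \cite{GCDG} obtain the limit for SRBMs with a $\calp$-matrix under a uniform moment condition. They verify that condition for $\mathcal M$-matrices, for lower triangular matrices and in dimension two, and leave the general case open. Theorem~\ref{thm:srbm} proves it. L\'evy-driven networks are treated in \cite{DKM}.

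The closest work in method is that of Chen, Dai and Guang \cite{CDG}. They prove process-level limits for GJNs under general separation and $2+\varepsilon$ moments, starting from prescribed initial conditions. Their explanation of independence by separated time scales, and their block elimination of the reflection matrix, reappear in Section~\ref{sec:scale}. Their analysis uses the $\mathcal M$-matrix structure and does not give convergence of the stationary distributions.

We also borrow several classical devices. These are the backward supremum of Loynes \cite{Loy}, compactness of fluid-scaled paths \cite{Dai,Bra98}, the computation of fluid derivatives at regular points \cite{DW}, and the martingale representation of renewal counts \cite{DM}. Pathwise bounds were used for conventional heavy traffic in \cite{YY}. Deducing moment bounds for high-priority queues from a fluid condition is due to Cao, Dai and Zhang \cite{CDZ}. Our counterexamples are built around the network of Kumar and Seidman \cite{KS} and Rybko and Stolyar \cite{RS}.

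\section{Multiclass Queueing Networks}\label{sec:model}

We use the model of \cite{DH}. There are $J$ single-server stations and $K$ classes with unlimited buffers, and class $k$ is served at station $s(k)$. If the external arrival rate $\alpha_k$ is positive, class $k$ has inter-arrival times $T_{e,k}(i)/\alpha_k$. Its service times are $m_kT_{s,k}(i)$, and $\mu_k=1/m_k$. The routing vector $\phi^{(k)}(i)$ of its $i$th departure is the $l$th unit vector with probability $P_{kl}$, and is zero if the job leaves. These sequences are i.i.d.\ and mutually independent. The variables $T_{e,k}$ and $T_{s,k}$, called the \emph{primitives}, are positive with mean one. The matrix $I-P$ is invertible.

\begin{assumption}\label{a:moment}
The variances $c_{e,k}^2=\Var(T_{e,k})$ and $c_{s,k}^2=\Var(T_{s,k})$ are finite.
\end{assumption}

\paragraph*{SBP Service Discipline.}
Each station ranks its classes strictly and serves the highest nonempty one, in a preemptive-resume fashion and in order of arrival within a class. Let $H(k)$ be the set of classes at station $s(k)$ ranked at least as high as $k$. Let $k+$ be the class immediately above $k$, if there is one. The lowest class at station $j$ is numbered $j$. We put $\call=\{1,\dots,J\}$ and let $\calh$ be the set of the remaining, high-priority, classes.

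\paragraph*{Traffic Equation.}
Let $\lambda=(I-P^\top)^{-1}\alpha$ and $\beta_k=1-\sum_{l\in H(k)}\lambda_lm_l$. The traffic intensity of station $j$ is $\rho_j=1-\beta_j$.

\paragraph*{Markov Process.}
The state $X(t)$ consists of the queue length vector $Z(t)$, the residual inter-arrival times, and the residual service time of the current or next job of each class. Paths are right continuous. A network is \emph{stable} if $X$ is positive Harris recurrent.

\paragraph*{Fluid Model.}
A \emph{fluid solution} on an interval starting at $0$ is a triple of Lipschitz paths $(z,S,y)$ with $S(0)=0$ and
\[
z(t)=z(0)+\alpha t-(I-P^\top)\diag(\mu)S(t)\ge0,\qquad y_k(t)=t-\sum_{l\in H(k)}S_l(t).
\]
The paths $S$ and $y$ are nondecreasing, and $y_k$ is constant on intervals where $\sum_{l\in H(k)}z_l>0$. A time is \emph{regular} if all paths are differentiable there. At a positive regular time, $z_k=0$ implies $\dot z_k=0$.

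We use Dai's stability theorem \cite[Theorem 4.2]{Dai}, in the form given in \cite[Chapter 4]{Bra08}. Suppose that the inter-arrival times are unbounded and spread out (some convolution power is nonsingular). If all fluid solutions with $|z(0)|\le1$ vanish after a common finite time, then the network is stable.

Throughout, $|x|=\sum_k|x_k|$ and $[k]=\{1,\dots,k\}$. Index sets as subscripts denote subvectors and submatrices, with $A_F=A_{FF}$. The subscripts $H$ and $L$ stand for $\calh$ and $\call$. An empty determinant equals one. The positive constants $c$ and $C$ may change from line to line but do not depend on $r$.

\section{Multi-scale Heavy Traffic and the Main Results}\label{sec:main}

We consider networks indexed by a sequence $r\downarrow0$, which differ only in their mean service times $m^{(r)}$. Parameters without the superscript $(r)$ refer to the limiting network, except for $\delta_j=1-\rho_j^{(r)}$. All statements concern sufficiently small $r$.

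\begin{assumption}[Multi-scale heavy traffic]\label{a:scale}
We have $m^{(r)}\to m>0$ and $\delta_j>0$ for all $j$. Moreover $\delta_1\to0$, and $\delta_{j+1}/\delta_j\to0$ for $j<J$.
\end{assumption}

\begin{assumption}\label{a:stat}
Each network has a stationary distribution.
\end{assumption}

Uniqueness is not needed. We fix any stationary distribution and write $Z^{(r)}$ for the queue length vector under it.

\begin{assumption}\label{a:high}
$\lim_{x\to\infty}\sup_r\,x\,\Prob(|Z_H^{(r)}|>x)=0$.
\end{assumption}

This is implied by uniform integrability of $Z_H^{(r)}$, which is the hypothesis used in \cite{BDM} for conventional heavy traffic. The matrices $A$, $R$, $\Sigma$ and the constants $d_k$ below are defined in Section~\ref{sec:param}. A $\calp$-matrix is a square matrix all of whose principal minors are positive.

\begin{assumption}\label{a:P}
The matrix $A_H$ is invertible and $R$ is a $\calp$-matrix.
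\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:moment} and~\ref{a:scale}--\ref{a:P},
\[
\big(\delta_1Z_1^{(r)},\dots,\delta_JZ_J^{(r)},\,\delta_1Z_H^{(r)}\big)\Rightarrow(Z_1^*,\dots,Z_J^*,0),
\]
where $Z_1^*,\dots,Z_J^*$ are independent and $Z_k^*$ is exponential with mean $d_k$. If $d_k=0$, this means $Z_k^*=0$.
\end{theorem}

\begin{theorem}\label{thm:moment}
In addition, let $p\ge1$, let the primitives have finite moments of order $p+1$, and let $\{|Z_H^{(r)}|^p\}$ be uniformly integrable. Then $\{(\delta_kZ_k^{(r)})^p\}$ is uniformly integrable for each $k\in\call$. Hence $\E(\delta_kZ_k^{(r)})^p\to\Gamma(p+1)d_k^p$.
\end{theorem}

These results contain Theorems 3.1 and 3.2 of \cite{DH}, and our proofs use neither. The conditions on the primitives are optimal already for the $M/G/1$ queue. There, an infinite service variance gives $(1-\rho)Z\to\infty$ in probability, by the Pollaczek--Khinchine formula. Also, $\E Z^p<\infty$ requires $p+1$ moments \cite{KW}.

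The next result is a converse.

\begin{theorem}\label{thm:nec}
Let Assumptions~\ref{a:moment}, \ref{a:scale} and~\ref{a:stat} hold, and let $A_H$ and $\Sigma$ be invertible. If $\delta_1Z_H^{(r)}\Rightarrow0$ and each family $\{\delta_jZ_j^{(r)}\}$, $j\in\call$, is tight, then $\det R_{[k]}>0$ for $k=1,\dots,J$.
\end{theorem}

Assumptions~\ref{a:stat} and~\ref{a:high} can be checked on the limiting network by the following condition, which is of the kind introduced in \cite{CDZ}.

\begin{condition}\label{c:fluid}
There is $t_0>0$ such that every fluid solution of the limiting network has $z_H(t)=0$ for all $t\ge t_0|z_H(0)|$ in its domain.
\end{condition}

\begin{theorem}\label{thm:fluid}
Let Assumptions~\ref{a:moment} and~\ref{a:scale} and Condition~\ref{c:fluid} hold.
\begin{enumerate}
\item[(a)] If $p\ge1$ and the primitives have $p+1$ moments, then $\{|Z_H^{(r)}|^p\}$ is uniformly integrable for any choice of stationary distributions. In particular, Assumption~\ref{a:high} holds.
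\item[(b)] If Assumption~\ref{a:P} holds and the inter-arrival times are unbounded and spread out, then the networks are stable for small $r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Fix a network with $\rho_1=\dots=\rho_J=1$ that satisfies Assumption~\ref{a:moment} and Condition~\ref{c:fluid}. Suppose that its inter-arrival times are unbounded and spread out and that $A_H$ and $\Sigma$ are invertible. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is a $\calp$-matrix.
\item[(ii)] For every numbering of the stations and every family that converges to this network as in Assumption~\ref{a:scale}, the networks are eventually stable and $(\delta_jZ_j^{(r)})_{j\in\call}$ converges to a vector of independent exponential random variables.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems~\ref{thm:fluid} and~\ref{thm:main} show that (i) implies (ii). Conversely, apply Theorems~\ref{thm:fluid}(a) and~\ref{thm:nec} to $m_k^{(r)}=(1-r^{s(k)})m_k$ under each numbering. Every principal minor is a leading one for some numbering.
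\end{proof}

\subsection{Parameter Definitions}\label{sec:param}

\paragraph*{Reflection Matrix.}
Let $B_{kl}=\one\{l=k+\}$, and set
\[
A=(I-P^\top)\diag(\mu)(I-B),\qquad R=A_L-A_{LH}A_H^{-1}A_{HL}.
\]
The reflection matrix of \cite{DH} is $R\diag(m_L)$, so Assumption~\ref{a:P} is the same as theirs. The matrix $A$ is always invertible, and $(I-B)^{-1}_{kl}=\one\{l\in H(k)\}$. Hence $W=(A^{-1})_L$ has the entries
\[
W_{ij}=\sum_{l:\,s(l)=i}m_l\,(I-P)^{-1}_{jl}.
\]
This is the mean work that a class $j$ job still brings to station $i$. By Jacobi's identity, $A_H$ is invertible if and only if $W$ is. In that case $R=W^{-1}$ and
\begin{equation}\label{eq:jacobi}
\det R_I=\det W_{\call\setminus I}/\det W,\qquad I\subseteq\call .
\end{equation}
So Assumption~\ref{a:P} says precisely that $W$ is a $\calp$-matrix.

\paragraph*{Variance Parameter.}
Define the symmetric matrix $\Sigma$ by
\[
\theta^\top\Sigma\theta=\sum_{k:\,\alpha_k>0}\alpha_kc_{e,k}^2\theta_k^2+\sum_k\lambda_k\Big(\Var\langle\theta,\phi^{(k)}\rangle+c_{s,k}^2\big((I-P)\theta\big)_k^2\Big).
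\]
It is invertible if, for example, $\lambda_kc_{s,k}^2>0$ for all $k$. For $k\in\call$ let $F=F_k=\calh\cup[k-1]$, so that $\det A_F=\det A_H\det R_{[k-1]}$. When this is nonzero, define $u^{(k)}\in\R^K$ by
\[
u_k^{(k)}=1,\qquad (u_F^{(k)})^\top=-A_{kF}A_F^{-1},\qquad u_j^{(k)}=0\quad(k<j\le J),
\]
and put
\begin{equation}\label{eq:dk}
\gamma_k=\frac{\det R_{[k]}}{\det R_{[k-1]}},\qquad \sigma_k^2=(u^{(k)})^\top\Sigma u^{(k)},\qquad d_k=\frac{\sigma_k^2}{2\gamma_k}\quad\text{if }\gamma_k>0 .
\end{equation}
The quantities $u^{(k)}$ and $\sigma_k^2$ are those of \cite{DH}, and $\gamma_k$ is their $(1-w_{kk})\mu_k$. Their mean has an extra factor $1/b_k$ because they scale by $r^k=\delta_k/b_k$.

\section{Applications and Counterexamples}\label{sec:examples}

The results of this section are proved in Appendix~\ref{app:ex}.

\subsection{Networks That Satisfy the Hypotheses}

\begin{proposition}\label{prop:families}
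Assumption~\ref{a:P} and Condition~\ref{c:fluid} hold for the following critically loaded networks, under any numbering of the stations:
\begin{enumerate}
\item[(a)] generalized Jackson networks;
\item[(b)] re-entrant lines under first-buffer-first-served (FBFS) or last-buffer-first-served (LBFS) priorities;
\item[(c)] the line of Section~\ref{sec:intro}.
\end{enumerate}
\end{proposition}

For these networks, finite variances and separated loads therefore give the product-form limit and convergence of the means. Proposition~\ref{prop:intro} is case (c).

\subsection{The Structural Hypotheses Cannot Be Removed}

\begin{theorem}\label{thm:counter}
There are families of stable networks with Poisson arrivals and exponential service times, satisfying Assumption~\ref{a:scale}, with the following properties.
\begin{enumerate}
\item[(a)] $J=3$, $\delta_j=r^j$, Assumption~\ref{a:P} holds and $\{Z_H^{(r)}\}$ is tight, but $\delta_1Z_1^{(r)}\to\infty$ in probability. In particular, Assumption~\ref{a:high} fails.
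\item[(b)] $J=4$, $\delta_j=r^j$, $A_H$ is invertible and every moment of $Z_H^{(r)}$ is bounded, but $(\delta_jZ_j^{(r)})_{j\in\call}$ is not tight.
\item[(c)] $J=4$, $\delta=(r,r^4,r^5,r^7)$, $A_H$ is invertible, every moment of $Z_H^{(r)}$ is bounded and all leading principal minors of $R$ are positive, but $(\delta_jZ_j^{(r)})_{j\in\call}$ is not tight.
\end{enumerate}
\end{theorem}

Families (a) and (b) lie in the exact heavy traffic regime of \cite{DH}. In (c), all the constants $d_k$ are finite and positive, yet the approximation they suggest has the wrong order of magnitude. In both (a) and (c), a rare long excursion starves one station. These excursions use up almost all of its idle time, so its workload is much larger than predicted.

\subsection{Reflecting Brownian Motion}

Consider the SRBM $Z(t)=Z(0)+\xi(t)+R(Y(t)-\delta t)$ in $\R_+^J$. Here $\xi$ is a driftless Brownian motion with positive definite covariance matrix $\Sigma$, and $Y$ is the pushing process.

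\begin{theorem}\label{thm:srbm}
Let $R$ be any $\calp$-matrix, and let $\delta=\delta^{(r)}>0$ satisfy $\delta_1\to0$ and $\delta_{j+1}/\delta_j\to0$. Then the SRBM is positive recurrent for small $r$. In steady state, $(\delta_kZ_k)_{k\le J}$ converges to independent exponential random variables with the means \eqref{eq:dk}, computed with $A=R$ and $\calh=\emptyset$. Moreover, for all $i$, $k$, $p\ge1$ and $\eta\in(0,1)$,
\[
\E(\delta_kZ_k)^p=O(1),\qquad \E\int_0^1(\delta_kZ_k(t))^p\,dY_i(t)=O(\delta_i^{1-\eta}).
\]
\end{theorem}

With $\delta_i=r^i$, $p=J$ and $\eta<1/J$, these bounds give Condition 1 of \cite{GCDG}.

\section{Proof of Main Results}\label{sec:proof}

We drop the superscript $(r)$ from processes and take $X$ to be stationary on the whole time axis.

\subsection{Network Equations and Fluctuations}

On $(0,t]$, let $E_k(t)$ count the external arrivals to class $k$ and $D_k(t)$ its service completions. Let $S_k(t)$ be the service time that class $k$ receives. Put
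\begin{align*}
Y_k(t)&=t-\sum_{l\in H(k)}S_l(t)=\int_0^t\one\{Z_{H(k)}(v)=0\}\,dv,\\
\xi(t)&=E(t)-\alpha t+\sum_k\sum_{i\le D_k(t)}\big(\phi^{(k)}(i)-\E\phi^{(k)}\big)-(I-P^\top)\big(D(t)-\diag(\mu^{(r)})S(t)\big).
\end{align*}
Counting jobs gives the first equality below:
\begin{equation}\label{eq:dyn}
Z(t)-Z(0)=\xi(t)+\alpha t-(I-P^\top)\diag(\mu^{(r)})S(t)=\xi(t)+A^{(r)}\big(Y(t)-\beta^{(r)}t\big).
\end{equation}
The second follows from $S_k=Y_{k+}-Y_k$ and $\lambda_km_k^{(r)}=\beta^{(r)}_{k+}-\beta^{(r)}_k$. For a top class we read $Y_{k+}(t)=t$ and $\beta^{(r)}_{k+}=1$. Equation \eqref{eq:dyn} also defines $\xi$ at negative times. The increments of $\xi$ and $Y$ are stationary, and $Y_k$ increases only when $Z_k=0$.

Let $\Osc(x,I)=\sup_{v,v'\in I}|x(v)-x(v')|$. For $s\le t$ and $a>0$, define
\begin{gather*}
N^0(s,t)=1+\Osc(\xi,[s,t]),\qquad N(s,t)=N^0(s,t)+\sup_{s\le v\le t}|Z_H(v)|,\\
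\Psi_a(t)=\sup_{s\le t}\big\{N(s,t)-a(t-s)\big\}.
\end{gather*}
Define $\Psi_a^0$ in the same way from $N^0$. Since $N$ increases with the interval,
\begin{equation}\label{eq:psi}
\max\{N(s,t),\Psi_{a'}(v)\}\le\Psi_a(t)+a(t-s)\qquad\text{for }s\le v\le t,\ a\le a'.
\end{equation}
The next two lemmas hold under Assumptions~\ref{a:moment}, \ref{a:scale} and~\ref{a:stat}. They are proved in Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:tail}
The following hold uniformly over small $r$ and $a\in(0,1]$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{a:high}, $x\,\Prob(a\Psi_a(0)>x)\to0$ as $x\to\infty$.
\item[(b)] If $p\ge1$ and the primitives have $p+1$ moments, then the variables $(a\Psi_a^0(0))^p$ are uniformly integrable. If $\{|Z_H^{(r)}|^p\}$ is also uniformly integrable, then so are the variables $(a\Psi_a(0))^p$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:clt}
We have $\E Y_j(t)=\delta_jt$ for $j\in\call$. Suppose also that $A_H$ is invertible, $n=n(r)\to\infty$, and $Z_H^{(r)}/n^2\Rightarrow0$. Then there are processes $\Xi=\Xi^{(r)}$, independent of $X(0)$, that converge weakly to a driftless Brownian motion with covariance $\Sigma$ and satisfy
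\[
n^{-1}\xi(n^2t)=\Xi(t)+o_P(1).
\]
\end{lemma}

Here and below, $o_P(1)$ denotes a process that tends to zero in probability, uniformly on compact time intervals.

\subsection{A Draining Lemma}

We use the oscillation inequality of Williams \cite[Theorem 5.1]{Wil}. Let $\bar R$ be completely-$\mathcal S$, as every $\calp$-matrix is \cite[Chapter 3]{CPS}. Suppose that $z=x+\bar Ry\ge0$ on a compact interval $I$, where the paths are right continuous with left limits (RCLL), $y\ge0$ is nondecreasing, and $\int_I\one\{z_j>0\}\,dy_j=0$ for all $j$. Then
\begin{equation}\label{eq:osc}
\Osc(y,I)+\Osc(z,I)\le C\Osc(x,I),
\end{equation}
where $C$ depends only on $\bar R$. The constant can be taken uniform over matrices $R'$ near $\bar R$. To see this, absorb $(R'-\bar R)y$ into $x$.

\begin{lemma}\label{lem:drain}
For each $\calp$-matrix $\bar R$ there are $\varepsilon,c,C>0$ with the following property. Let $\|R'-\bar R\|\le\varepsilon$, $\delta_1>0$, and $|\delta_j|\le\varepsilon\delta_1$ for $j\ge2$. Let $z\ge0$ and $x$ be RCLL on $[s,t]$, and let $y$ be continuous and nondecreasing. Suppose that $\int\one\{z_j>0\}\,dy_j=0$ for all $j$ and
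\[
z(v)-z(s)=x(v)-x(s)+R'\big(y(v)-y(s)-\delta(v-s)\big),\qquad s\le v\le t .
\]
If $y_1(t)=y_1(s)$, then
\[
z_1(t)-z_1(s)\le C\Osc(x,[s,t])-c\,\delta_1(t-s).
\]
\end{lemma}

\begin{proof}
After rescaling time and space, we may take $[s,t]=[0,1]$, $\delta_1=1$ and $x(0)=y(0)=0$. By \eqref{eq:osc}, every subinterval $I$ satisfies
\begin{equation}\label{eq:osc2}
\Osc(y,I)+\Osc(z,I)\le C_0\big(\Osc(x,I)+|I|\big).
\end{equation}
Let $2c>0$ be the minimum of $\det\bar R_{\{1\}\cup O}/\det\bar R_O$ over all index sets $O$ not containing $1$. We claim that, for $\varepsilon$ small enough, $\Osc(x,[0,1])\le\varepsilon$ implies $z_1(1)-z_1(0)\le-c$.

Suppose not, and take counterexamples $(z^n,x^n,y^n)$ with $\varepsilon_n\to0$. By \eqref{eq:osc2}, along a subsequence $y^n$ converges uniformly to a Lipschitz path $y$ with $y_1\equiv0$. Then $z^n-z^n(0)$ converges uniformly to $w(v)=\bar R(y(v)-ve_1)$, where $e_1$ is the first unit vector. We may also assume that $z^n(0)\to z(0)$, allowing infinite coordinates. Put $z=z(0)+w\ge0$.

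Let $v\in(0,1)$ be a point where $y$ is differentiable, and let $O=\{j\ge2:z_j(v)=0\}$. For $j\in O$, the path $w_j$ has a minimum at $v$, so $\dot w_j(v)=0$. For $j\ge2$ outside $O$, the path $y_j^n$ is constant on a fixed neighborhood of $v$ for large $n$, so $\dot y_j(v)=0$. Hence $\dot y_O=\bar R_O^{-1}\bar R_{O1}$, and
\[
\dot w_1(v)=-\bar R_{11}+\bar R_{1O}\bar R_O^{-1}\bar R_{O1}=-\frac{\det\bar R_{\{1\}\cup O}}{\det\bar R_O}\le-2c .
\]
Thus $w_1(1)\le-2c$, a contradiction. This proves the claim.

If instead $\Osc(x,[0,1])>\varepsilon$, then \eqref{eq:osc2} gives the assertion with $C=C_0+(C_0+c)/\varepsilon$.
\end{proof}

\subsection{A Pathwise Bound on the Stationary Queues}

Fix $k\in\call$, and let $F=\calh\cup[k-1]$ and $G=\{k,\dots,J\}$. If $A_F$ is invertible, then so is $A_F^{(r)}$ for small $r$. Eliminating $Y_F$ from \eqref{eq:dyn} gives
\begin{equation}\label{eq:level}
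\begin{gathered}
Z_G(t)-Z_G(s)=x(t)-x(s)+R^{k,r}\big(Y_G(t)-Y_G(s)-\delta_G(t-s)\big),\\
x=\xi_G+A_{GF}^{(r)}(A_F^{(r)})^{-1}(Z_F-\xi_F).
\end{gathered}
\end{equation}
Here $R^{k,r}$ is the Schur complement of $A_F^{(r)}$ in $A^{(r)}$. Its limit $R^k$ has the principal minors $\det R_{[k-1]\cup I}/\det R_{[k-1]}$, $I\subseteq G$. So $R^k_{kk}=\gamma_k$, and $R^k$ is a $\calp$-matrix under Assumption~\ref{a:P}.

\begin{proposition}\label{prop:path}
Under the assumptions of Theorem~\ref{thm:main}, there are $c,C>0$ such that, for small $r$ and almost surely,
\[
Z_k(t)\le C\,\Psi_{c\delta_k}(t)\qquad\text{for all }t\in\R,\ k\in\call .
\]
\end{proposition}

\begin{proof}
The right side is finite by Lemma~\ref{lem:tail}(a) and \eqref{eq:psi}. We use induction on $k$. Suppose that the bound holds for all $j<k$ with a constant $c'\in(0,1]$ in place of $c$. Let $a=\theta\delta_k$ with $0<\theta\le c'$. By \eqref{eq:psi}, the path $x$ in \eqref{eq:level} satisfies
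\[
\Osc(x,[s,t])\le C\Big(N(s,t)+\sum_{j<k}\sup_{[s,t]}Z_j\Big)\le C\big(\Psi_a(t)+a(t-s)\big),
\]
where $C$ does not depend on $\theta$.

If $Z_k>0$ on $(s,t)$, then $Y_k$ is constant on $[s,t]$, and Lemma~\ref{lem:drain} applies to \eqref{eq:level}. Fixing $\theta$ small enough, we obtain
\begin{equation}\label{eq:busy}
Z_k(t)\le Z_k(s)+C\Psi_a(t)-c\,\delta_k(t-s).
\end{equation}
By stationarity, $\liminf_{n\to\infty}Z_k(-n)/n=0$ almost surely. So \eqref{eq:busy} rules out $Z_k>0$ on all of $(-\infty,t)$.

If $Z_k(t)>0$, let $s$ be the time at which the current nonempty period of buffer $k$ began. At most $K+1$ jobs enter a buffer at one instant, so $Z_k(s)\le K+1\le(K+1)\Psi_a(t)$. Now \eqref{eq:busy} gives the bound for $k$.
\end{proof}

\subsection{The Time Scale of One Station}\label{sec:scale}

For fixed $k$, write $\hat Z(t)=\delta_kZ(t/\delta_k^2)$ and $\hat Y(t)=\delta_kY(t/\delta_k^2)$. By Lemma~\ref{lem:clt}, $\E\hat Y_j(t)=t\delta_j/\delta_k$ for $j\in\call$. Since $\hat Y_j$ is monotone, $\hat Y_j=o_P(1)$ for $k<j\le J$.

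Suppose that $A_H$ and $A_F$ are invertible and that $\delta_1Z_H^{(r)}\Rightarrow0$. The first row of \eqref{eq:level}, together with Lemma~\ref{lem:clt} for $n=1/\delta_k$, gives
\begin{equation}\label{eq:scaled}
\begin{split}
\hat Z_k(t)={}&\hat Z_k(0)+\langle u^{(k)},\Xi(t)\rangle-\gamma_kt+\gamma_k^{(r)}\hat Y_k(t)\\
&-\big\langle u_F^{(k,r)},\hat Z_F(t)-\hat Z_F(0)\big\rangle+o_P(1),
\end{split}
\end{equation}
where $\gamma_k^{(r)}\to\gamma_k$ and $u^{(k,r)}\to u^{(k)}$. This equation does not require Assumption~\ref{a:high} or the $\calp$-matrix property. With them, the faster queues vanish uniformly in time.

\begin{lemma}\label{lem:fast}
Under the assumptions of Theorem~\ref{thm:main}, $\hat Z_F=o_P(1)$.
\end{lemma}

\begin{proof}
Fix $t,\varepsilon>0$ and $b\ge1$, and put $a=b\delta_k$. For small $r$ we have $a\le1$, and $a\le c\delta_j$ for all $j<k$. Proposition~\ref{prop:path} and the inequality $|Z_H|\le\Psi_a$ then give $|Z_F(v)|\le C\Psi_a(v)$ for all $v$, with $C$ independent of $b$.

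Cover $[0,t/\delta_k^2]$ by a grid of mesh $\varepsilon/(a\delta_k)$, which has at most $bt/\varepsilon+2$ points. By \eqref{eq:psi}, $\Psi_a(v)$ exceeds its value at the next grid point by at most $\varepsilon/\delta_k$. Stationarity yields
\[
\Prob\Big(\sup_{0\le v\le t}|\hat Z_F(v)|>2C\varepsilon\Big)\le(bt/\varepsilon+2)\,\Prob\big(a\Psi_a(0)>b\varepsilon\big).
\]
Let $r\to0$ and then $b\to\infty$, and use Lemma~\ref{lem:tail}(a).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:nec}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{a:high} gives $\delta_1Z_H^{(r)}\Rightarrow0$. By Proposition~\ref{prop:path} and Lemma~\ref{lem:tail}(a), the vectors $(\delta_jZ_j(0))_{j\in\call}$ are tight. Let $\zeta$ be a subsequential limit in distribution, and fix $k$.

By \eqref{eq:scaled} and Lemma~\ref{lem:fast},
\[
\hat Z_k=\hat Z_k(0)+\chi_k+\gamma_k^{(r)}\hat Y_k,\qquad \chi_k(t)=\langle u^{(k)},\Xi(t)\rangle-\gamma_kt+o_P(1).
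\]
Here $\gamma_k^{(r)}>0$, and $\hat Y_k$ increases only when $\hat Z_k=0$. The one-dimensional reflection formula therefore gives
\begin{equation}\label{eq:refl}
\hat Z_k(t)=\max\Big\{\hat Z_k(0)+\chi_k(t),\ \sup_{0\le v\le t}\big(\chi_k(t)-\chi_k(v)\big)\Big\}.
\end{equation}
For $k<j\le J$, the same formula on the scale of station $j$ shows that
\[
\big|\delta_jZ_j(t/\delta_k^2)-\delta_jZ_j(0)\big|\le2\sup\big\{|\chi_j(v)|:0\le v\le t\delta_j^2/\delta_k^2\big\}\Rightarrow0 .
\]

The vector $Z(t/\delta_k^2)$ has the same law as $Z(0)$, and $\Xi$ is independent of $Z(0)$. Passing to the limit, we find for every $t>0$ that
\[
(\zeta_k,\zeta_{k+1},\dots,\zeta_J)\overset d=\Big(\max\Big\{\zeta_k+\chi(t),\sup_{0\le v\le t}\big(\chi(t)-\chi(v)\big)\Big\},\ \zeta_{k+1},\dots,\zeta_J\Big).
\]
Here $\chi$ is a Brownian motion with drift $-\gamma_k$ and variance $\sigma_k^2$, independent of $\zeta$.

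Now let $t\to\infty$. The first term in the maximum tends to $-\infty$. The second is independent of $\zeta$ and converges in law to $\sup_{v\ge0}\chi(v)$, which is exponential with mean $d_k$. So $\zeta_k$ has this law and is independent of $(\zeta_{k+1},\dots,\zeta_J)$. As $k$ is arbitrary, this determines the law of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Apply Proposition~\ref{prop:path} and Lemma~\ref{lem:tail}(b) with $a=c\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose inductively that $\det R_{[k-1]}>0$, so that \eqref{eq:scaled} holds. Tightness and stationarity give $\hat Z_F(0)\Rightarrow0$ and $\hat Z_F(1)\Rightarrow0$.

Assume that $\gamma_k\le0$. Since $\E\hat Y_k(1)=1$, the positive part of $\gamma_k^{(r)}\hat Y_k(1)$ tends to zero in probability. Take $t=1$ in \eqref{eq:scaled} and use $\hat Z_k(1)\ge0$. Along a subsequence we obtain
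\[
\zeta_k+\sigma_k\mathcal N-\gamma_k\ge0\quad\text{almost surely},
\]
where $\zeta_k$ is finite and $\mathcal N$ is an independent standard normal variable. This is impossible, because $\Sigma$ is invertible and so $\sigma_k>0$. Hence $\gamma_k>0$, and $\det R_{[k]}>0$.
\end{proof}

\section{Conclusion}

The product-form limit needs no more moments than appear in its formula, and no relation between the loads beyond separation. The two structural hypotheses cannot be dropped. Two gaps remain. For a single ordering of the loads, the $\calp$-matrix property is sufficient, while positivity of the leading minors is necessary but not sufficient. We do not have an exact criterion in that case. We also do not identify the exact borderline between tightness of the high-priority queues, which is insufficient, and Assumption~\ref{a:high}.

\appendix

\section{Proofs of the Fluctuation Estimates}\label{app:noise}

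Call each arrival stream and each service stream a \emph{clock}. A clock has a rate $\nu$, a running time $S(t)\le t$, a count $D(t)$ and a residual time $\varrho(t)$. For an arrival clock, $S(t)=t$. Let $T(1),T(2),\dots$ be the primitives that the clock draws after time $0$. They are independent of $X(0)$, as are the routing vectors drawn after time $0$.

Put $U(n)=\sum_{i\le n}(1-T(i))$. Then $D(t)-\nu S(t)=U(D(t))+\nu\varrho(t)-\nu\varrho(0)$. Treating the cases $D(t)=0$ and $D(t)\ge1$ separately, we get
\begin{equation}\label{eq:clock}
\big|D(t)-\nu S(t)-U(D(t))\big|\le\nu\min\{\varrho(0),S(t)\}+\max_{i\le D(t)}T(i).
\end{equation}

Next we show that
\begin{equation}\label{eq:resid}
\Prob\big(\min\{\varrho(0),S(t)\}>x\big)\le\frac{2t}{x}\,\E(T-\nu x/2)^+ .
\end{equation}
Let $O(t)$ be the time in $[0,t]$ during which the clock runs with a residual above $x/2$. Then $O(t)\le\varrho(0)+\sum_{i\le D(t)}(T(i)/\nu-x/2)^+$. The strong law gives $\limsup D(t)/t\le\nu$, and hence $\limsup O(t)/t\le\E(T-\nu x/2)^+$. The ratio $O(t)/t$ is at most one, and its mean does not depend on $t$ by stationarity. So $\E O(t)\le t\,\E(T-\nu x/2)^+$. On the event in \eqref{eq:resid} we have $O(t)\ge x/2$, and Markov's inequality applies.

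Finally, for a centered random walk $U$ with step variance $\sigma^2$ and an integer $q\ge1$,
\begin{equation}\label{eq:walk}
\Prob\Big(\max_{i\le n}|U(i)|>2qx\Big)\le n\,\Prob(|U(1)|>x)+(n\sigma^2/x^2)^q .
\end{equation}
This is the stopping argument of Hoffmann-J{\o}rgensen. If no step exceeds $x$, the walk must make $q$ successive displacements larger than $x$. By Kolmogorov's inequality, each has conditional probability at most $n\sigma^2/x^2$.

\subsection{Proof of Lemma~\ref{lem:tail}}

Let $g_0(x)$ be the sum of $\E(T-x)^+$ over all clocks, and let $g(x)=g_0(x)+\Prob(|Z_H^{(r)}|>x)$. We first show that, for each $q$ and for $C\le x\le t$,
\begin{equation}\label{eq:Ntail}
\Prob\big(N(0,t)>x\big)\le C\,\frac tx\,g(cx)+C\Big(\frac t{x^2}\Big)^q .
\end{equation}
We also show that the same holds for $N^0$ with $g_0$.

Let $\bar\nu$ bound all the rates, let $n=\lceil(\bar\nu+2)t\rceil$, and let $1\le v\le t$. Consider the event on which:
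\begin{itemize}
\item all the walks $U$, and all coordinates of the centered routing walks, stay in $[-v,v]$ for $n$ steps;
\item $\min\{\varrho(0),S(t)\}\le v$ for every clock.
\end{itemize}
On this event $\sum_{i\le n}T(i)>\bar\nu t$, so $D(t)\le n$. Also $T(i)\le1+2v$ for $i\le n$. By \eqref{eq:clock}, $N^0(0,t)\le Cv$. Take $v=x/C$, and bound the probability of the complement by \eqref{eq:resid}, \eqref{eq:walk} and $\Prob(T>2y)\le\E(T-y)^+/y$. This proves \eqref{eq:Ntail} for $N^0$.

By \eqref{eq:dyn}, $|Z(v')-Z(v)|\le|\xi(v')-\xi(v)|+C_1|v'-v|$ for some $C_1\ge1$. Suppose that $\sup_{[0,t]}|Z_H|>x$ and $N^0(0,2t)\le x/4$. Then $|Z_H|>x/2$ for a time at least $x/(4C_1)$ within $[0,2t]$. By stationarity and Markov's inequality, this has probability at most $8C_1(t/x)\Prob(|Z_H^{(r)}|>x/2)$. This proves \eqref{eq:Ntail} for $N$.

If $a\Psi_a(0)>x$, then $N(-h,0)>x/a+ah$ for some $h\ge0$. Choose $i\ge0$ with $2^ix/a\le x/a+ah<2^{i+1}x/a$. Then $N(-2^{i+1}x/a^2,0)>2^ix/a$. Summing \eqref{eq:Ntail} over $i$, we obtain for $x\ge C$ and $a\le1$
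\begin{equation}\label{eq:Psitail}
\Prob\big(a\Psi_a(0)>x\big)\le\frac Ca\sum_{i\ge0}g(c2^ix/a)+Cx^{-q}.
\end{equation}
The same holds for $\Psi_a^0$ with $g_0$.

For (a), Assumptions~\ref{a:moment} and~\ref{a:high} give $\omega(x):=\sup_r\sup_{y\ge x}yg(y)\to0$. With $q=2$, the right side of \eqref{eq:Psitail} is at most $C\omega(cx)/x+Cx^{-2}$.

For (b), take $q>p$. A change of variables gives
\[
\int_{x_0}^\infty x^{p-1}\Prob\big(a\Psi_a(0)>x\big)\,dx\le Ca^{p-1}\int_{cx_0}^\infty y^{p-1}g(y)\,dy+Cx_0^{p-q}.
\]
Under the hypotheses of (b), the right side tends to zero uniformly as $x_0\to\infty$. The argument for $\Psi_a^0$ is the same. \qed

\subsection{Proof of Lemma~\ref{lem:clt}}

Fix $r$. By \eqref{eq:clock} and the strong law, $\xi(t)/t\to0$ as $t\to\infty$. By stationarity, $Z(t)/t\to0$ in probability. Since $A^{(r)}$ is invertible, \eqref{eq:dyn} gives $Y(t)/t\to\beta^{(r)}$ in probability. The ratio is bounded and its mean is constant in $t$, so $\E Y(t)=\beta^{(r)}t$.

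Now let $r\to0$. Finite variances give $xg_0(x)\to0$. So by \eqref{eq:resid}, $\min\{\varrho(0),S(n^2t)\}/n\Rightarrow0$ for each clock. Also $D(n^2t)/n^2$ is tight, and $\max_{i\le Cn^2}T(i)/n\Rightarrow0$. By \eqref{eq:clock}, replacing each $D-\nu S$ by $U(D)$ changes $n^{-1}\xi(n^2\cdot)$ by $o_P(1)$. In particular, $n^{-2}\xi(n^2t)\Rightarrow0$.

We have $n^{-2}Y_L(n^2t)\Rightarrow0$, since its mean is $\delta t$. Solving the $\calh$-rows of \eqref{eq:dyn} for $Y_H$ gives $n^{-2}Y_H(n^2t)\Rightarrow\beta_Ht$. Hence $n^{-2}S_k(n^2t)\Rightarrow\lambda_km_kt$. It follows that $n^{-2}D_k(n^2t)\Rightarrow\lambda_kt$ and $n^{-2}E_k(n^2t)\Rightarrow\alpha_kt$. By monotonicity, these limits are uniform on compact intervals.

Define $\Xi(t)$ from the resulting expression for $n^{-1}\xi(n^2t)$ by evaluating the walks at the deterministic indices $\lfloor\alpha_kn^2t\rfloor$ and $\lfloor\lambda_kn^2t\rfloor$. Then $\Xi$ is independent of $X(0)$. Donsker's theorem shows that it converges to a Brownian motion with covariance $\Sigma$. As the limits of the walks are continuous, the change of indices contributes $o_P(1)$. \qed

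\section{Proof of Theorem~\ref{thm:fluid}}\label{app:fluid}

Put $\kappa=1/(2t_0)$. We claim that there is $\varepsilon\in(0,1)$ such that, for small $r$ and all $t$ and $h>0$,
\begin{equation}\label{eq:halve}
|Z_H(t-h)|\le\kappa h\ \text{ and }\ \Osc(\xi,[t-h,t])\le\varepsilon h\quad\Longrightarrow\quad\sup_{[t-h/2,\,t]}|Z_H|\le\kappa h/2 .
\end{equation}
This is a deterministic statement. It covers both the sample paths and the fluid solutions of the $r$th network, the latter with $\xi=0$.

Suppose that the claim fails along $r_n\to0$ and $\varepsilon_n\to0$. Shift the time interval and divide time and space by $h_n$, so that the paths are defined on $[0,1]$. The scaled allocations are $1$-Lipschitz. Along a subsequence they converge uniformly, and by \eqref{eq:dyn} so do the increments of the scaled queue lengths. We may assume that the initial values converge, possibly to $\infty$ in some coordinates of $\call$.

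Replace each infinite initial value by a number so large that the coordinate stays positive on $[0,1]$. The limit is then a fluid solution of the limiting network with $|z_H(0)|\le\kappa$. By Condition~\ref{c:fluid}, $z_H=0$ on $[1/2,1]$. This is a contradiction, and the claim follows.

\paragraph*{Part (a).}
Let $h_0=2\Psi^0_{\varepsilon/2}(0)/\varepsilon$. Then $\Osc(\xi,[-h,0])\le\varepsilon h$ for all $h\ge h_0$. By stationarity, almost surely $|Z_H(-2^n)|\le\kappa2^n$ for infinitely many $n$. Start from such an $n$ with $2^n\ge h_0$, and apply \eqref{eq:halve} repeatedly, down to the least power of two that is at least $h_0$. This gives $|Z_H(0)|\le\kappa h_0$. Lemma~\ref{lem:tail}(b) completes the proof.

\paragraph*{Part (b).}
Consider a fluid solution of the $r$th network and a time $t>|z(0)|/\kappa$. Applying \eqref{eq:halve} with $h=t,t/2,t/4,\dots$ gives $z_H(t)=0$.

Suppose that $z_{F_k}$ vanishes from some time on. Then $x$ in \eqref{eq:level} is constant from that time on. By Lemma~\ref{lem:drain}, $z_k$ decreases at rate at least $c\delta_k$ while it is positive, so it reaches zero and stays there. Taking $k=1,\dots,J$ in turn, we see that $z$ vanishes after a time at most $C(r)|z(0)|$. Dai's theorem gives stability. \qed

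\medskip
We also need a variant of part (a).

\begin{lemma}\label{lem:sat}
Let Assumptions~\ref{a:moment}, \ref{a:scale} and~\ref{a:stat} hold. If Condition~\ref{c:fluid} holds for the fluid solutions with $y_L\equiv0$, then $\{Z_H^{(r)}\}$ is tight.
\end{lemma}

\begin{proof}
Add $|Y_L(t)-Y_L(t-h)|\le\varepsilon h$ to the hypotheses of \eqref{eq:halve}. The limit in the compactness argument then has $y_L\equiv0$, so \eqref{eq:halve} remains true. By the maximal ergodic inequality, the added hypothesis holds at $t=0$ for all $h$, outside an event of probability at most $|\delta|/\varepsilon\to0$. Outside that event, $|Z_H(0)|\le\kappa h_0$ as before.
\end{proof}

\section{Proofs for Section~\ref{sec:examples}}\label{app:ex}

Fluid computations are made at regular times, and $f_k=\mu_k\dot S_k$ denotes the outflow rate of class $k$. A nonnegative Lipschitz function \emph{drains} if its derivative is bounded above by a negative constant at almost all times when the function is positive. It then reaches zero within a time proportional to its initial value, and stays there. Since fluid solutions are uniformly Lipschitz, Condition~\ref{c:fluid} holds if the high-priority classes can be drained in finitely many successive groups.

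\subsection{Proof of Proposition~\ref{prop:families}}

The matrix and fluid properties of these networks are essentially known \cite{DYZ,BD,CDZ}. We verify the forms needed here. In (a), $\calh$ is empty and $R=(I-P^\top)\diag(\mu)$ is a nonsingular $\mathcal M$-matrix, hence a $\calp$-matrix. In (b) and (c), take the arrival rate to be one and number the classes along the route. The mean service times at each station then sum to one. In (b), order the stations by their lowest-priority classes $\ell_1<\dots<\ell_J$.

\paragraph*{FBFS.}
Here $\ell_j$ is the last visit to station $j$, so $W$ is triangular with a positive diagonal. Suppose that the high-priority classes before $k$ have drained. Then $f_l=1$ for all $l<k$, by induction on $l$. Indeed, an empty class passes on its inflow, and a nonempty class $l\in\call$ satisfies $\sum_{i\in H(l)}m_if_i=1=\sum_{i\in H(l)}m_i$. If $k\in\calh$ is nonempty, then $\sum_{i\in H(k)}m_if_i=1>\sum_{i\in H(k)}m_i$. So $f_k\ge1+c$, and $z_k$ drains.

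\paragraph*{LBFS.}
Here $\ell_j$ is the first visit to station $j$. So $W_{ij}=1$ for $j\le i$, and $W_{ij}<1$ for $j>i$. In any principal submatrix, subtract from each column the next one. The result is triangular with a positive diagonal, so $W$ is a $\calp$-matrix.

Put $\ell_{J+1}=K+1$, and suppose that the high-priority classes after $\ell_{i+1}$ have drained. We claim that, for $j>i$,
\[
f_{\ell_j}\le f_{\ell_j+1}\le\dots\le f_K\le1,\qquad\text{with equality throughout if }z_{\ell_j}>0 .
\]
Use downward induction on $j$. The flow is constant on $[\ell_j,\ell_{j+1})$. If $j<J$ and $z_{\ell_{j+1}}=0$, it equals $f_{\ell_{j+1}}$. Otherwise all later flows equal one, and the capacity of station $j$ gives $f_{\ell_j}\le1$. If $z_{\ell_j}>0$, then station $j$ is fully busy, which forces $f_{\ell_j}=1$. This proves the claim.

Now suppose that some class strictly between $\ell_i$ and $\ell_{i+1}$ is nonempty, and let $k^*$ be the last such class. The flow has a common value $f$ on $[k^*,\ell_{i+1})$. From $\sum_{k\in H(k^*)}m_kf_k=1>\sum_{k\in H(k^*)}m_k$ and the claim, we get $f\ge1+c$. If $i<J$, then $z_{\ell_{i+1}}$ is increasing, hence positive, and all later flows equal one. Let $I$ be the set of classes at station $i$ that precede $\ell_{i+1}$. The capacity of that station gives $\sum_{k\in I}m_k(f_k-1)\le0$. Therefore
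\[
\frac d{dt}\sum_{k\in I}m_k\sum_{k<l<\ell_{i+1}}z_l=\sum_{k\in I}m_k(f_k-f)\le-c\,m_{\ell_i}.
\]
So all classes strictly between $\ell_i$ and $\ell_{i+1}$ drain. Take $i=J,\dots,1$.

\paragraph*{The five-class line.}
The matrix $W$ has rows $(1,m_5)$ and $(1,m_4)$, and $\det W=m_4-m_5=1-m_2-m_5>0$. When $z_5>0$, we have $\dot z_5\le1/m_4-1/m_5<0$, so $z_5$ drains.

Next let $z_2>0$. If $z_3>0$, then $f_1=0$ and $\dot z_2=-1/m_2$. If $z_3=0$, then $f_3=f_2=1/m_2$ and $m_1f_1\le1-m_3/m_2$. This gives $\dot z_2\le(m_2+m_5-1)/(m_1m_2)<0$. So $z_2$ drains.

After that, $z_3>0$ implies $f_1=f_2=0$ and $m_3f_3=1-m_5f_4\ge1-m_5/m_4>0$. So $z_3$ drains. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(a)}

Station 1 serves class 1. Station 2 serves classes $5,4,2$ and station 3 serves classes $6,3$, in decreasing order of priority. Three Poisson streams of rate one follow the routes $4\to1\to6$, $3\to5$, and $2$. Service times are exponential, with
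\[
(m_1,\dots,m_6)=\big(1,\tfrac16,\tfrac12,\tfrac13,\tfrac12,\tfrac12\big),\qquad m_k^{(r)}=(1-r^{s(k)})m_k .
\]
Then $\delta_j=r^j$. In the order $1,3,2$, the matrix $W$ is triangular with a positive diagonal, so Assumption~\ref{a:P} holds. In this proof we abbreviate the rates of the $r$th network as
\[
\mu_1=\frac1{1-r},\qquad \mu:=\mu_3=\mu_6=\frac2{1-r^3}<\mu_5=\frac2{1-r^2},\qquad \mu_4=\tfrac32\mu_5 .
\]

\paragraph*{Stability and tightness.}
In the $r$th fluid model, $z_6$ drains because $\mu_1<\mu$, and $z_5$ drains because $\mu<\mu_5$. After that, $f_1+f_3\le\mu$. If $z_4>0$, then $f_4=\frac32(\mu_5-f_3)>\frac32f_1$. So $z_1$ is increasing, hence positive, and $f_1=\mu_1>1$. Thus $\dot z_4\le-\frac12$, and $z_4$ drains. The low-priority classes then drain as in the proof of Theorem~\ref{thm:fluid}(b). So the network is stable.

In the limiting fluid model with $y_L\equiv0$, we have $f_1=1$, so $z_6$ drains. Then $f_3=1$, so $z_5$ drains. Then $f_4=\frac32$ while $z_4>0$, so $z_4$ drains. By Lemma~\ref{lem:sat}, $\{Z_H^{(r)}\}$ is tight.

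\paragraph*{Station 1 rarely idles.}
Let $U=Z_5-Z_1-Z_6$. It increases by one at rate $\mu$ whenever station 3 is busy. It decreases by one at the completions of classes 4 and 5. The rate of decrease is at most $\mu_4$, and it equals $\mu_5$ when $U>0$.

Put $p_n=\Prob(U=n)$ and $\iota_n=\Prob(U=n,\text{ station 3 is idle})$, so that $\sum_n\iota_n=r^3$. Balancing the probability flow between levels $n$ and $n+1$ gives
\[
\mu(p_n-\iota_n)=\mu_5p_{n+1}\quad(n\ge0),\qquad \mu(p_n-\iota_n)\le\mu_4p_{n+1}\quad(n<0).
\]
Sum the equalities and use $\mu_5/\mu-1\le r^2$. This gives $p_0\le r^2\,\Prob(U>0)+r^3$.

The same balance for $Z_1$ gives $\Prob(Z_1=n)\le4^n\Prob(Z_1=0)=4^nr$. So $Z_1\to\infty$ in probability, while $Z_5$ is tight. Hence $\Prob(U>0)\to0$ and $p_0=o(r^2)$. Counting the expected number of jumps from $0$ to $1$, we get for fixed $t$
\begin{equation}\label{eq:noexc}
\Prob\big(U>0\text{ at some time in }[0,t/r^2]\big)\le\Prob(U>0)+\mu p_0t/r^2\to0 .
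\end{equation}

For small $r$, the inequalities above give $p_{-n}\le1.6^n(p_0+r^3)$. The balance for $Z_6$ gives $\Prob(Z_6\ge n)\le(\mu_1/\mu)^n\le0.6^n$. On $\{Z_1=0\}$ we have $U\ge-Z_6$. Taking $n=\lceil\log(1/r)/\log1.6\rceil$ and noting that $0.6\cdot1.6<1$, we find
\[
\Prob(Z_1=0,\,U\le0)\le C\,1.6^n(p_0+r^3)+0.6^n=o(r).
\]
Together with \eqref{eq:noexc}, this shows that $\hat Y_1(t)=rY_1(t/r^2)\Rightarrow0$.

Finally, use \eqref{eq:scaled} with $k=1$. The variables $\hat Z_H(0)$ and $\hat Z_H(t)$ tend to zero in probability, and $\hat Z_1(t)\ge0$. So for every $x$ and $t$,
\[
\Prob\big(\hat Z_1(0)\le x\big)\,\Prob\big(\langle u^{(1)},\Xi(t)\rangle-\gamma_1t<-x-1\big)\to0 .
\]
For large $t$ the second factor has a positive limit. Hence $rZ_1^{(r)}\to\infty$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(b) and (c)}

Each of four stations has a low class $j$ with mean service time $1$ and a high class $j'$ with mean service time $2$. The low classes have Poisson arrivals at the rates $\alpha=\frac17(6,6,2,2)^\top$. Let
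\[
W=\begin{pmatrix}1&0&0&\frac12\\0&1&\frac12&0\\ \frac12&0&1&1\\0&\frac12&1&1\end{pmatrix}.
\]
After service, a class $j$ job joins class $i'$ with probability $W_{ij}/2$ for $i\ne j$, and otherwise leaves. High-class jobs leave after service. Service times are exponential, and $m_k^{(r)}=(1-\delta_{s(k)})m_k$.

Then $W$ is the matrix of Section~\ref{sec:param}, and $W\alpha=(1,1,1,1)^\top$. We have $\det W=\frac7{16}$, $\det W_{\{1,3,4\}}=\det W_{\{2,3,4\}}=\frac14$ and $\det W_{\{3,4\}}=0$. All other principal minors equal one. By \eqref{eq:jacobi}, $\det R_{\{1,2\}}=0$, and all other principal minors of $R$ are positive.

For (b) we take $\delta=(r,r^2,r^3,r^4)$. For (c) we take $\delta=(r,r^5,r^4,r^7)$, which is the stated family after the labels $2$ and $3$ are exchanged. The leading minors in (c) are then indexed by $\{1\}$, $\{1,3\}$, $\{1,2,3\}$ and $\call$, and they are positive. Write $\delta_j'=\delta_j/(1-\delta_j)$ and $V_j=2Z_{j'}$.

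\paragraph*{High-priority queues.}
We check Condition~\ref{c:fluid}. Let $v_j=2z_{j'}$, and let $f$ be the vector of low-class outflow rates. If $v_j>0$, then $f_j=0$ and $\dot v_j=(Wf)_j-1$. If $v_j=0$, then $(Wf)_j\le1$, and either equality holds or $f_j=\alpha_j$.

Since $f\le1$, both $v_1$ and $v_2$ drain. After that, if $v_3$ and $v_4$ are both positive, each decreases at rate at least $\frac12$. If $v_3>0=v_4$, then $f_3=0$, so station 2 gives $f_2\ge\frac67$. Station 4 then gives $f_4\le\frac47$, and station 1 gives $f_1\le1-f_4/2$. Hence
\[
\dot v_3=\tfrac12f_1+f_4-1\le-\tfrac12+\tfrac34f_4\le-\tfrac1{14}.
\]
The case $v_4>0=v_3$ is symmetric. So $v_3+v_4$ drains. By Theorem~\ref{thm:fluid}(a), all stationary moments of $Z_H^{(r)}$ are bounded.

\paragraph*{Stability.}
By \eqref{eq:halve}, $z_H$ vanishes in the $r$th fluid model after a time proportional to $|z(0)|$. From then on, the set $\Pi=\{j\in\call:z_j>0\}$ satisfies $W_\Pi\dot z_\Pi=-\delta'_\Pi$. Since $\delta_3>\delta_4$, the case $\Pi=\{3,4\}$ is impossible.

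If $\Pi=\{1,3,4\}$, subtracting the last two equations gives $\dot z_1=-2(\delta_3'-\delta_4')<0$. For every other $\Pi$ containing $1$,
\[
\dot z_1=-\delta_1\det W_{\Pi\setminus\{1\}}/\det W_\Pi+o(\delta_1)<0 .
\]
So $z_1$ drains. Next, $z_2+z_3/2$ has derivative $-\delta_2'$ if $z_2>0$, and $-\delta_3'/2$ if $z_2=0<z_3$. So it drains, and finally $z_4$ drains. Both families are therefore stable.

\paragraph*{Part (b).}
The matrix $\Sigma$ is invertible and $\det R_{[2]}=0$. So Theorem~\ref{thm:nec} rules out tightness.

\paragraph*{Part (c).}
The workload vector $\calw=WZ_L+V$ satisfies
\begin{equation}\label{eq:work}
\calw_j(t)=\calw_j(0)+M_j(t)+\frac{Y_j(t)}{1-\delta_j}-\delta_j't .
\end{equation}
Here $M$ is the compensated jump martingale. Its jumps and its total jump rate are bounded uniformly in $r$. We use the two combinations
\begin{align*}
U&=\calw_3-\calw_4=\tfrac12(Z_1-Z_2)+V_3-V_4,\\
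Q&=\calw_1+\calw_2-2\calw_3+\tfrac32\calw_4=\tfrac74Z_2+O(|V|).
\end{align*}
Fix $t>0$, and put $t^*=tr^{-10}$, $h=r^{-7}$ and $\ell=\sqrt h$. Let $\tau$ be the first time in $[0,\infty)$ at which station 2 is empty. We show that $\Prob(\tau\le t^*)\to0$.

Let $\Omega_r$ be the event that $|V|\le1/r$ on $[0,t^*+2h]$ and $Y_4(t^*+2h)\le r^{-13/4}$. Then $\Prob(\Omega_r)\to1$. For the first requirement, count the expected jumps out of states with $|V|>1/r-2$, and use the bounded moments of $V$. For the second, use $\E Y_4(t^*+2h)=O(r^{-3})$.

Let $M_U=M_3-M_4$. Conditionally on the past at $\tau$, the variable $(M_U(\tau+h)-M_U(\tau))/\ell$ has mean zero and a bounded fourth moment. Its variance is bounded below, because of the external arrivals to class 1. By H\"older's inequality its positive part has mean at least $c$. The Paley--Zygmund inequality then shows that it exceeds $2\eta$ with probability at least $2\eta$, for some constant $\eta>0$. By Doob's inequality, there are constants $\eta'\in(0,1)$ and $C$ such that, with conditional probability at least $\eta$,
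\begin{equation}\label{eq:good}
\begin{aligned}
M_U(v)-M_U(\tau)&\ge\eta\ell&&\text{for }\tau+h\le v\le\tau':=\tau+(1+\eta')h,\\
|M(v)-M(\tau)|&\le C\ell&&\text{for }\tau\le v\le\tau'.
\end{aligned}
\end{equation}

Suppose that $\tau\le t^*$ and that $\Omega_r$ and \eqref{eq:good} hold. We have $U(\tau)\ge-1/r$, $\delta_3h=o(\ell)$ and $Y_4(\tau')=o(\ell)$. By \eqref{eq:work}, $U\ge-2C\ell$ on $[\tau,\tau']$ and $U\ge\eta\ell/2$ on $[\tau+h,\tau']$. In particular, $Z_1>0$ on the latter interval.

Let $\tau''$ be the supremum of the times in $[\tau,\tau']$ at which $Z_1=0$, with $\tau''=\tau$ if there are none. Then $\tau'-\tau''\ge\eta'h$, and $Y_1$ is constant on $[\tau'',\tau']$. Also $Z_2(\tau'')=O(\ell)$. Indeed, either $\tau''=\tau$ and $Z_2(\tau'')=0$, or $Z_1(\tau'')\le1$ and the lower bound on $U$ applies. Hence $Q(\tau')-Q(\tau'')\ge-O(\ell)$. Substituting \eqref{eq:work} into $Q$ gives
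\[
\frac{Y_2(\tau')-Y_2(\tau'')}{1-\delta_2}\ge\delta_1\eta'h-O(\ell)=\eta'r^{-6}-O(r^{-7/2}).
\]
This occurs with probability at least $\eta\,\Prob(\tau\le t^*)-o(1)$. But $\E Y_2(t^*+2h)=O(r^{-5})$. Therefore $\Prob(\tau\le t^*)\to0$.

On $\{\tau>t^*\}$, equation \eqref{eq:work} and $\calw_2(t^*)\ge0$ give $r^5\calw_2(0)\ge t-r^5M_2(t^*)$. Here $\E(r^5M_2(t^*))^2\le Ct$. Since $t$ is arbitrary,
\[
\delta_2\calw_2=\delta_2\big(Z_2+\tfrac12Z_3+V_2\big)\to\infty\quad\text{in probability}.
\]
As $V_2$ is tight and $\delta_2<\delta_3$, the pair $(\delta_2Z_2,\delta_3Z_3)$ is not tight. \qed

\subsection{Proof of Theorem~\ref{thm:srbm}}

Dupuis and Williams \cite{DuW} proved that an SRBM with a completely-$\mathcal S$ matrix and a nondegenerate covariance is positive recurrent if all solutions of its noiseless Skorokhod problem tend to zero. For small $r$, this follows by applying Lemma~\ref{lem:drain} to the coordinates in turn, as in the proof of Theorem~\ref{thm:fluid}(b).

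The stationary SRBM satisfies \eqref{eq:level} with $A=R$ and $\calh=\emptyset$. Brownian motion satisfies \eqref{eq:Ntail} with $g=0$, so Lemma~\ref{lem:tail} holds for every $p$. By \eqref{eq:osc}, all moments of $Y(1)$ are bounded in $r$. Also $Y(t)/t\to\delta$ in probability, so the ergodic theorem gives $\E Y(t)=\delta t$. Thus Lemma~\ref{lem:clt} holds with $\Xi(t)=n^{-1}\xi(n^2t)$. The proofs of Proposition~\ref{prop:path}, Lemma~\ref{lem:fast} and Theorems~\ref{thm:main} and~\ref{thm:moment} now apply without change.

By Proposition~\ref{prop:path} and \eqref{eq:psi}, the variable $\Theta=\sup_{0\le t\le1}\delta_kZ_k(t)$ has bounded moments of all orders. H\"older's inequality gives
\[
\E\big[\Theta^pY_i(1)\big]\le\big(\E Y_i(1)\big)^{1-\eta}\big(\E[\Theta^{p/\eta}Y_i(1)]\big)^\eta=O(\delta_i^{1-\eta}),
\]
which is the boundary estimate. \qed

\end{document}
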